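\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Aut{{\rm Aut}}
\def\AGL{{\rm AGL}}
\def\GL{{\rm GL}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}


\begin{document}
\baselineskip15pt
\parskip 2pt

\title{Small edge-transitive graphs and groups\\ for a prescribed induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Every graph of order $n$ is an induced subgraph of an edge-transitive graph, but the known
general constructions have order at least exponential in $n$.
We give a method that produces an arc-transitive graph of order $2^{O(\sqrt{n\log n})}$.
We also find how large a group acting edge-transitively on such a graph has to be:
in the worst case, and for almost all graphs, the least possible order is $2^{n^{2/3+o(1)}}$,
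and for bipartite graphs the worst case is $2^{\Theta(n^{2/3})}$.
The same method shows that Hrushovski's theorem on extending partial automorphisms holds with a
subexponential bound when it is restricted to partial automorphisms on $o(\sqrt{n/\log n})$ vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A high degree of symmetry places strong conditions on a graph as a whole, and yet it says very little
about the small pieces of the graph. Indeed every finite graph occurs as an induced subgraph of some
vertex-transitive graph, and even of some edge-transitive graph. It is natural to ask what this costs,
in terms of the order of the larger graph, or of the group that acts on it.

For vertex-transitivity the cost is polynomial. In 1985, Babai and S\'os~\cite{BS} used Sidon sets to show
that every graph of order $n$ is an induced subgraph of a Cayley graph for a group of order $O(n^2)$.
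They also showed that for most graphs, at least $cn^2/\log^2 n$ vertices are needed.
(See also Godsil and Imrich~\cite{GI}.) Hence the answer is $n^{2+o(1)}$, both for the graph and for the group.

Much less has been known for edge-transitivity. Paley graphs are arc-transitive, and a suitable one of
order $2^{O(n)}$ contains all graphs of order $n$, by work of Bollob\'as and Thomason~\cite{BT} and of
Blass, Exoo and Harary~\cite{BEH}. In 1992, Hrushovski~\cite{Hr} proved that every finite graph $H$ is an
induced subgraph of a finite edge-transitive graph $X$ such that every \emph{partial automorphism} of $H$
(that is, every isomorphism between two induced subgraphs) extends to an automorphism of $X$.
His bound on the order of $X$ was improved by Herwig and Lascar~\cite{HL}, and then to $n2^{n-1}$ by Evans,
Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{EHKN}. Bradley-Williams, Cameron, Hubi\v{c}ka and
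Kone\v{c}n\'y~\cite{BCHK} give a recent account. Exponential order cannot be avoided in Hrushovski's theorem,
but the proof of that uses partial automorphisms with large domains. If only edge-transitivity is required,
then the results of which we are aware leave the whole range between roughly $n^2$ and $2^{O(n)}$ open,
both for the graph and for the group.

Here we show that the answer for the group is neither polynomial nor exponential: it is $2^{n^{2/3+o(1)}}$.
For graphs of bounded chromatic number, our bounds agree up to a constant factor in the exponent.
We also reduce the number of vertices to $2^{O(\sqrt{n\log n})}$, although for that quantity we do not have a
matching lower bound.

Our method is described in Section~\ref{sec:approach}. We encode the given graph in a polynomial, which is not
invariant under the group that we would like to use. We then replace each point by a set of vertices just large
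enough to absorb the error. The labelling of these vertices by functions follows the construction in~\cite{EHKN},
where all functions are used; we need only a small space of them. Two other ingredients come from cryptography.
One is the encoding of an $n\times n$ matrix as a quadrilinear form in $O(\sqrt n)$ variables, used by Beimel,
Ishai, Kumaresan and Kushilevitz~\cite{BIKK} in their protocol for `private simultaneous messages'.
The other is the additive sharing of a product, as in Beaver~\cite{Be}. Much shorter protocols have been
announced recently~\cite{PSM}, but in general a protocol does not give rise to automorphisms of a graph.

We apply the method to obtain small graphs in Section~\ref{sec:graphs}, and small groups in
Section~\ref{sec:groups}. Lower bounds are proved in Section~\ref{sec:lower}.
In Section~\ref{sec:semi} we use a blow-up argument of Conder and Verret~\cite{CV} to carry the bipartite case
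over to semi-symmetric graphs, and in Section~\ref{sec:summary} we collect the bounds and say what remains open.

\section{Further background}
\label{sec:prelims}

Graphs are finite and simple, logarithms are to base $2$, permutations act on the left, and $[n]=\{1,\dots,n\}$.
Throughout, $H$ is a graph with vertex-set $[n]$, where $n\ge 2$, and $J$ is the set of pairs $(i,j)$ such that
$i<j$ and $\{i,j\}$ is an edge of $H$. We write $m(H)$ for the least positive integer $m$ such that $H$ has a
proper colouring with $2^m$ colours. Thus $m(H)\le\lceil\log n\rceil$, and $m(H)=1$ when $H$ is bipartite.
All implied constants are absolute.

A \emph{host} for $H$ is a graph with no isolated vertices that has an induced subgraph isomorphic to $H$.
We let $N(H)$ be the least order of an edge-transitive host for $H$, and $\Gamma(H)$ the least order of an
edge-transitive group of automorphisms of a host for $H$.

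Next, $\F$ denotes the field of order $q=2^m$, and $\Tr\colon\F\to\F_2$ is the trace. We fix a basis
$\omega_1,\dots,\omega_m$ of $\F$ over $\F_2$, and its dual basis $\omega_1^*,\dots,\omega_m^*$, so that
$\Tr(\omega_i^*\omega_j)$ is $1$ if $i=j$ and $0$ otherwise. Standard basis vectors are written $u_1,u_2,\dots$.
The word `affine' always means affine over $\F$, and a map of two variables is \emph{bi-affine} if it is affine in
each when the other is fixed. Recall that an affine map can be prescribed arbitrarily on affinely independent
points, and that $\AGL(d,\F)$ is transitive on the affinely independent tuples of any given length in $\F^d$.

For the lower bounds only, we need two enumeration theorems. Part (a) follows from the work of Pyber~\cite{Py},
and part (b) is due to Pyber and Shalev~\cite{PS}. Both depend on the classification of finite simple groups.

\begin{theorem}
\label{thm:enumeration}
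There are positive constants $c_0$ and $c_1$ such that
\\[+4pt]
{\rm (a)} for every $\ell\ge1$, there are at most $2^{c_0\ell^3}$ isomorphism classes of groups of order at
most $2^\ell$, and
\\[+4pt]
{\rm (b)} for every $N\ge2$, there are at most $N^{c_1\log N}$ conjugacy classes of primitive subgroups of $S_N$.
\end{theorem}

\section{Our approach}
\label{sec:approach}

Let $d$, $R$ and $\delta$ be positive integers, and let $\Omega=\F^d\times\F^R$. We write points of $\Omega$ as
$p=(z,v)$, $p'=(z',v')$, and so on. Points are \emph{in general position} if their $z$-parts are affinely independent.

Let $\mathcal P$ be the space of polynomials over $\F$ in the coordinates of $(z,v)$ that have total degree at
most $\delta$, and total degree at most $1$ in the coordinates of $v$. Define
\[
C=\{\Tr\Psi : \Psi\in\mathcal P\}
\qquad\hbox{and}\qquad
C_0=\{\Tr a(z) : a\colon\F^d\to\F \hbox{ affine}\}.
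\]
These are $\F_2$-spaces of functions from $\Omega$ to $\F_2$, with $C_0\subseteq C$, and both contain the constants.

We call a permutation group $A$ on $\Omega$ \emph{suitable} if it is transitive on the $l$-tuples in general
position for each $l\le d+1$, and each of its elements has the form
\begin{equation}
\label{eq:form}
(z,v)\mapsto(\alpha(z),\,Lv+a(z)),
\end{equation}
where $\alpha\in\AGL(d,\F)$, $L\in\GL(R,\F)$, and $a\colon\F^d\to\F^R$ is affine. Composition with such a map
preserves $\mathcal P$, $C$ and $C_0$. For the rest of this section, $A$ is a suitable group.

If $\eta$ is a function on $\Omega\times\Omega$ and $g\in A$, we put $\eta^\tp(p,p')=\eta(p',p)$ and
$\eta^g(p,p')=\eta(gp,gp')$, so that $\eta^{gh}=(\eta^g)^h$. We say that $\eta$ is \emph{symmetric} if
$\eta=\eta^\tp$. Also $\varphi\otimes\psi$ denotes the function $(p,p')\mapsto\varphi(p)\psi(p')$.

Now take any function $e\colon\Omega\times\Omega\to\F_2$, and let $f=e+e^\tp$. We define $X(e)$ to be the graph with
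vertex-set $\Omega\times C$, in which $(p,\varphi)$ and $(p',\varphi')$ are adjacent if and only if
\begin{equation}
\label{eq:adj}
z\ne z'\qquad\hbox{and}\qquad \varphi(p')+\varphi'(p)+f(p,p')=1.
\end{equation}
We say that $e$ \emph{encodes} $H$ at the distinct points $p_1,\dots,p_n$ if their $z$-parts give a proper
colouring of $H$, and $e(p_i,p_j)=1$ precisely when $(i,j)\in J$.

\begin{lemma}
\label{lemma:host}
The graph $X(e)$ is connected. If $e$ encodes $H$ at $p_1,\dots,p_n$, then $i\mapsto(p_i,0)$ is an isomorphism
from $H$ to an induced subgraph of $X(e)$.
\end{lemma}

\begin{proof}
The second claim is immediate from~\eqref{eq:adj}. For the first, note that $C$ contains the traces of all affine
functions on $\Omega$, and so a member of $C$ can be prescribed at any two distinct points. Hence two vertices with
the same $z$-part and different $v$-parts have a common neighbour. It follows that all vertices with a given
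$z$-part lie in one component. Finally, each vertex has neighbours with every other $z$-part.
\end{proof}

The function $f$ will depend on $H$, and will not be invariant under $A$. We call
$\theta\colon\Omega\times\Omega\to\F_2$ a \emph{correction} for $g\in A$ if
\[
\theta(p,\cdot)\in C\ \hbox{ for all } p\in\Omega,\qquad\hbox{and}\qquad \theta+\theta^\tp=f+f^g.
\]
In that case we define a permutation $\sigma(g,\theta)$ of $\Omega\times C$ by
\[
\sigma(g,\theta)\colon\ (p,\varphi)\mapsto\bigl(gp,\ (\varphi+\theta(p,\cdot))\circ g^{-1}\bigr).
\]

\begin{lemma}
\label{lemma:lifts}
Let $g,h\in A$.
\\[+4pt]
{\rm (a)} If $\theta$ is a correction for $g$, then $\sigma(g,\theta)$ is an automorphism of $X(e)$.
\\[+4pt]
{\rm (b)} If also $\eta$ is a correction for $h$, then $\eta+\theta^h$ is a correction for $gh$, and
$\sigma(g,\theta)\,\sigma(h,\eta)=\sigma(gh,\eta+\theta^h)$.
\\[+4pt]
{\rm (c)} If $e+e^g=\lambda+\rho$, where $\lambda(p,\cdot)\in C$ and $\rho(\cdot,p)\in C$ for all $p\in\Omega$,
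then $\lambda+\rho^\tp$ is a correction for $g$.
\end{lemma}

\begin{proof}
The condition $z\ne z'$ is preserved by $g$. Applying $\sigma(g,\theta)$ to both vertices changes the sum
in~\eqref{eq:adj} by $\theta(p,p')+\theta(p',p)+f(p,p')+f^g(p,p')$, which is $0$. This proves (a).

For (b), we have $\theta^h(p,\cdot)=\theta(hp,\cdot)\circ h\in C$, and the sum of $\eta+\theta^h$ and its transpose
is $(f+f^h)+(f+f^g)^h=f+f^{gh}$. Also the composite takes $(p,\varphi)$ to the vertex with first entry $gp$ and
second entry
\[
\bigl((\varphi+\eta(p,\cdot))\circ h^{-1}+\theta(hp,\cdot)\bigr)\circ g^{-1}
=\bigl(\varphi+\eta(p,\cdot)+\theta^h(p,\cdot)\bigr)\circ(gh)^{-1}.
\]

For (c), the function $\theta=\lambda+\rho^\tp$ satisfies $\theta(p,\cdot)\in C$, and
$\theta+\theta^\tp=(\lambda+\rho)+(\lambda+\rho)^\tp=f+f^g$.
\end{proof}

We also need some corrections for the identity. Let $K_0$ be the $\F_2$-span of the functions
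$(p,p')\mapsto\Tr(a(z)\Psi(p'))$, with $a\colon\F^d\to\F$ affine and $\Psi\in\mathcal P$, and let
\[
K=K_0+K_0^\tp+C_0\otimes C_0,
\]
where the last term is the $\F_2$-span of the functions $\varphi\otimes\psi$ with $\varphi,\psi\in C_0$.
Then $K$ is invariant under $A$, every symmetric member of $K$ is a correction for the identity, and
\begin{equation}
\label{eq:dimK}
\dim_{\F_2}K\le 2m(d+1)\dim_\F\mathcal P+(md+1)^2.
\end{equation}

\begin{lemma}
\label{lemma:interpolate}
Let $p_1,\dots,p_l$ be in general position, and let $\psi_1,\dots,\psi_l\in C$ satisfy $\psi_i(p_j)=\psi_j(p_i)$
for all $i$ and $j$. Then some symmetric $\beta\in K$ satisfies $\beta(p_i,\cdot)=\psi_i$ for all $i$.
\end{lemma}

\begin{proof}
Write $\psi_i=\Tr\Psi_i$ with $\Psi_i\in\mathcal P$, and choose affine maps $a_i\colon\F^d\to\F$ such that
$a_i(z_j)$ is $1$ if $i=j$ and $0$ otherwise. The function
\[
\beta_1(p,p')=\sum_i\Tr\bigl(a_i(z)\Psi_i(p')+\Psi_i(p)a_i(z')\bigr)
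\]
is symmetric and lies in $K_0+K_0^\tp$. Put $\chi_j=\psi_j+\beta_1(p_j,\cdot)$. Then
$\chi_j(p')=\sum_i\Tr(\Psi_i(p_j)a_i(z'))$, so $\chi_j\in C_0$. Also $\chi_i(p_j)=\chi_j(p_i)$, since $\beta_1$
is symmetric.

Now choose $\omega\in\F$ of trace $1$, and let $\varepsilon_i=\Tr(\omega a_i(z))\in C_0$, so that
$\varepsilon_i(p_j)$ is $1$ if $i=j$ and $0$ otherwise. The function
\[
\beta_2=\sum_i(\varepsilon_i\otimes\chi_i+\chi_i\otimes\varepsilon_i)
+\sum_{i,j}\chi_i(p_j)\,\varepsilon_i\otimes\varepsilon_j
\]
is a symmetric member of $C_0\otimes C_0$, and
$\beta_2(p_j,\cdot)=\chi_j+\sum_i\chi_i(p_j)\varepsilon_i+\sum_i\chi_j(p_i)\varepsilon_i=\chi_j$.
Hence we may take $\beta=\beta_1+\beta_2$.
\end{proof}

Let us say that vertices of $X(e)$ are in general position if their underlying points are.
In particular, this holds for the two ends of any edge.

\begin{lemma}
\label{lemma:transitive}
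Let $G$ be a subgroup of $\Aut(X(e))$ that contains an element $\sigma(g,\theta)$ for each $g\in A$, and contains
$\sigma(1,\beta)$ for each symmetric $\beta\in K$. Then every isomorphism between two subgraphs of $X(e)$, each
induced on vertices in general position, extends to an element of $G$. In particular, $G$ is arc-transitive.
\end{lemma}

\begin{proof}
Since $A$ is suitable, after composing with an element of $G$ we may suppose that the isomorphism has the form
$(p_i,\varphi_i)\mapsto(p_i,\varphi_i+\psi_i)$ for $1\le i\le l$. The $z$-parts of the $p_i$ are distinct, and both
adjacency and non-adjacency are preserved, so~\eqref{eq:adj} gives $\psi_i(p_j)=\psi_j(p_i)$ for all $i$ and $j$.
With $\beta$ as in Lemma~\ref{lemma:interpolate}, the element $\sigma(1,\beta)$ is the required extension.
\end{proof}

\medskip
\noindent\textbf{Worked example: a correction for a single product}
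\medskip

Take $q=2$, $d=1$ and $\delta=2$, with $v=(x_1,x_2,y)$ and $e(p,p')=x_1y\cdot x_2'y'$. Let $g$ replace $y$ by
$y+z$, so that it moves the points underlying just one part of the bipartite graph $X(e)$. Then
\[
e+e^g=x_1(y+z)\cdot x_2'z'\;+\;x_1z\cdot x_2'y'.
\]
Neither $x_1y$ nor $x_2y$ lies in $C$, but $x_2z$ and $x_1z$ do. Hence Lemma~\ref{lemma:lifts}(c) applies, with
the two summands as $\lambda$ and $\rho$. The same space $C$ serves for any sum of products of this kind, and as
$R$ grows, the number of such products has order $R^4$, while $\dim C$ is only linear in $R$.

\section{Hosts of small order}
\label{sec:graphs}

Our first construction follows the pattern of the example.

\begin{lemma}
\label{lemma:quadratic}
Let $k\ge2$ and $d=k-1$, and let $i\mapsto z_i$ be a proper colouring of $H$ by points of $\F^d$. Then $H$ has a
connected arc-transitive host $X$ of order at most
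\[
2^{\,2(k+1)\sqrt{nm}\,+\,m(k^2+7k+2)/2},
\]
with the following property: a partial automorphism of $H$ extends to an automorphism of $X$ whenever the colours
of the vertices in its domain are affinely independent, and likewise for its image.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{n/m}\,\rceil$, $R=2r$ and $\delta=2$, and write $v=(x,y)$ with $x,y\in\F^r$. Let $A$ be the group
of all maps~\eqref{eq:form} with $L=1$. This group is suitable, since we can choose $\alpha$ to match the $z$-parts
of two tuples in general position, and $a$ to match their $v$-parts.

Choose an injection $i\mapsto(i_1,i_2,i_3)$ from $[n]$ to $[m]\times[r]\times[r]$, and define
\[
p_i=(z_i,\ \omega_{i_1}u_{i_2},\ u_{i_3}),\qquad
Q_i(p)=\Tr(\omega^*_{i_1}x_{i_2}y_{i_3}),\qquad
e=\sum_{(i,j)\in J}Q_i\otimes Q_j .
\]
Then $Q_i(p_j)=1$ if and only if $i=j$, and so $e$ encodes $H$ at $p_1,\dots,p_n$.

Now let $g\in A$, and put $\Delta_i=Q_i+Q_i\circ g$. Since $g$ adds affine functions of $z$ to $x_{i_2}$ and
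$y_{i_3}$, the term $x_{i_2}y_{i_3}$ cancels, and $\Delta_i\in C$. Moreover,
\[
e+e^g=\sum_{(i,j)\in J}(Q_i\circ g)\otimes\Delta_j+\sum_{(i,j)\in J}\Delta_i\otimes Q_j ,
\]
and so $g$ has a correction, by Lemma~\ref{lemma:lifts}(c). Hence Lemmas~\ref{lemma:host}
and~\ref{lemma:transitive} apply to $X=X(e)$ and $G=\Aut(X)$.

Finally, $|\Omega|=q^{k-1+2r}$ and $\dim_\F\mathcal P=2rk+k(k+1)/2$, and the bound on $|\Omega||C|$ follows
from $r\le\sqrt{n/m}+1$.
\end{proof}

\begin{theorem}
\label{thm:graphs}
Every graph $H$ of order $n$ is an induced subgraph of a connected arc-transitive graph of order at most
$2^{6\sqrt{nm}+10m}$, where $m=m(H)$. In particular, $N(H)\le2^{O(\sqrt{n\log n})}$, and
$N(H)\le2^{6\sqrt n+10}$ when $H$ is bipartite.
\end{theorem}

\begin{proof}
Take $k=2$ in Lemma~\ref{lemma:quadratic}, with any proper colouring of $H$ by elements of $\F$.
\end{proof}

Giving all vertices different colours yields the following form of Hrushovski's theorem.

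\begin{theorem}
\label{thm:partial}
Let $k\ge2$ and $m=\lceil\log n\rceil$. Every graph $H$ of order $n$ is an induced subgraph of a connected
arc-transitive graph $X$ of order at most $2^{2(k+1)\sqrt{nm}+3k^2m}$, such that every partial automorphism of $H$
defined on at most $k$ vertices extends to an automorphism of $X$.
\end{theorem}

\begin{proof}
Choose distinct $\tau_1,\dots,\tau_n\in\F$, and let $z_i=(\tau_i,\tau_i^2,\dots,\tau_i^{k-1})$. By the Vandermonde
determinant, any $k$ or fewer of these points are affinely independent. Now apply Lemma~\ref{lemma:quadratic},
noting that $k^2+7k+2\le6k^2$.
\end{proof}

This bound is $2^{o(n)}$ whenever $k=o(\sqrt{n/\log n})$. Some restriction on $k$ is needed for that, since for
$k=n$ the order of $X$ may have to be as large as $c2^n/\sqrt n$; see~\cite{BCHK}.

\section{Hosts with a small arc-transitive group}
\label{sec:groups}

A small graph need not have a small arc-transitive group. In the construction above, commutators of the
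automorphisms $\sigma(g,\theta)$ produce corrections for the identity that lie in $C\otimes C$, and that space has
dimension at least $n$. To keep such commutators under control, we now encode $H$ in a trilinear form instead.
Its first argument is supplied by one end of an arc, its second by the other end, and its third by the two ends
together. The adjacency matrix of $H$ is cut into blocks, and the third argument selects the block.

\begin{theorem}
\label{thm:groups}
Every graph $H$ of order $n$ is an induced subgraph of a connected graph that has an arc-transitive group of
automorphisms of order $2^{O((nm)^{2/3})}$, where $m=m(H)$.
\end{theorem}

\begin{proof}
Take $d=1$ and $\delta=3$, and let
\[
r=\lceil(n^2/m)^{1/3}\rceil,\qquad r_1=\lceil n/(rm)\rceil,\qquad r_2=\lceil n/r\rceil .
\]
Since $m\le\lceil\log n\rceil$, both $m$ and $n/r$ are $O(r)$. Also $n^2/(r^2m)\le r$, and so $r_1$, $r_2$ and
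$r_1r_2$ are all $O(r)$. Let $U=\F^{r_1}\otimes\F^{r_2}$, viewed as the space of $r_1\times r_2$ matrices over $\F$.
We take the points of $\Omega$ to be the tuples
\[
p=(z,\ x,\ y,\ s,\ t,\ \xi,\ \zeta),
\]
where $z\in\F$, $\,x,y\in\F^r$, $\,s\in\F^{r_1}$, $\,t\in\F^{r_2}$, and $\xi$ and $\zeta$ are affine maps from $\F$
to $U$. Thus $v=(x,y,s,t,\xi,\zeta)$ ranges over a space of dimension $R=2r+r_1+r_2+4r_1r_2=O(r)$.

\medskip
\noindent{\bf Step 1: The group $A$}

Let $A$ consist of all maps of the form
\begin{gather*}
z\mapsto\alpha(z),\quad x\mapsto x+a_1(z),\quad y\mapsto y+a_2(z),\quad
s\mapsto s+a_3(z),\quad t\mapsto t+a_4(z),\\
\xi\mapsto\bigl(\xi+s\otimes a_4(\cdot)+b_1(z,\cdot)\bigr)\circ\alpha^{-1},\qquad
\zeta\mapsto\bigl(\zeta+a_3(\cdot)\otimes t+b_2(z,\cdot)\bigr)\circ\alpha^{-1},
\end{gather*}
where $\alpha\in\AGL(1,\F)$, the $a_i$ are affine maps on $\F$, and $b_1,b_2\colon\F\times\F\to U$ are bi-affine.
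Each of these maps has the form~\eqref{eq:form}, with $L$ block triangular and invertible. If one of them is
followed by another, with parameters $\bar\alpha$, $\bar a_i$ and $\bar b_i$, then the composite has parameters
$\bar\alpha\alpha$ and $a_i+\bar a_i\circ\alpha$, together with the bi-affine maps
\begin{align*}
(z,z')&\mapsto b_1(z,z')+\bar b_1(\alpha z,\alpha z')+a_3(z)\otimes\bar a_4(\alpha z'),\\
(z,z')&\mapsto b_2(z,z')+\bar b_2(\alpha z,\alpha z')+\bar a_3(\alpha z')\otimes a_4(z).
\end{align*}
Hence $A$ is a group, and $|A|=q^{O(r)}$. To take one pair in general position to another, we choose $\alpha$, then
the $a_i$, and then the $b_i$, each by interpolation at two values of $z$. Thus $A$ is suitable.

\medskip
\noindent{\bf Step 2: The function $e$}

Define three vector-valued functions on $\Omega\times\Omega$ by
\[
P_1(p,p')=x,\qquad P_2(p,p')=y',\qquad P_3(p,p')=\xi(z')+\zeta'(z)+s\otimes t'.
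\]
Each is bi-affine in $(p,p')$. For $g\in A$, put $D_i(g)=P_i+P_i^g$. If $g$ has the parameters above, then
\begin{align*}
P_3^g={}&\xi(z')+s\otimes a_4(z')+b_1(z,z')+\zeta'(z)+a_3(z)\otimes t'+b_2(z',z)\\
&+(s+a_3(z))\otimes(t'+a_4(z')),
\end{align*}
and as the characteristic is $2$, we find that
\[
D_1(g)=a_1(z),\qquad D_2(g)=a_2(z'),\qquad D_3(g)=b_1(z,z')+b_2(z',z)+a_3(z)\otimes a_4(z').
\]
So each $D_i(g)$ is a bi-affine function of $(z,z')$ alone. We will call such a function a \emph{shift}.
If $D$ is a shift and $h\in A$, then $D^h$ is a shift. Also the definition of $D_i$ gives
\begin{equation}
\label{eq:cocycle}
D_i(gh)=D_i(h)+D_i(g)^h .
\end{equation}

Choose injections $i\mapsto(i_1,i_2,i_3)$ from $[n]$ to $[m]\times[r]\times[r_1]$, and $i\mapsto(i_4,i_5)$ from
$[n]$ to $[r]\times[r_2]$. For $x,y\in\F^r$ and $w\in U$, let
\[
\langle x,y,w\rangle=\Tr\sum_{(i,j)\in J}\omega^*_{i_1}\,x_{i_2}\,y_{j_4}\,w_{i_3j_5},
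\]
which is the trace of a trilinear form over $\F$. We put $e=\langle P_1,P_2,P_3\rangle$.

Take a proper colouring $i\mapsto z_i$ of $H$ by elements of $\F$, and let
\[
p_i=(z_i,\ \omega_{i_1}u_{i_2},\ u_{i_4},\ u_{i_3},\ u_{i_5},\ 0,\ 0).
\]
These points are distinct, and
$e(p_k,p_l)=\langle\omega_{k_1}u_{k_2},\,u_{l_4},\,u_{k_3}\otimes u_{l_5}\rangle$. Here the summand indexed by
$(i,j)$ has trace $1$ if $(i_1,i_2,i_3)=(k_1,k_2,k_3)$ and $(j_4,j_5)=(l_4,l_5)$, that is, if $(i,j)=(k,l)$.
Otherwise it has trace $0$. Hence $e$ encodes $H$, and $X(e)$ is a connected host for $H$.

\medskip
\noindent{\bf Step 3: The corrections}

Let $W$ be the $\F_2$-space of all functions on $\Omega\times\Omega$ of the form
\[
\Tr\Bigl(c(z,z')+\sum_\pi c_\pi(z,z')\,\pi\Bigr).
\]
Here $\pi$ runs over the $2r+r_1r_2$ coordinates of $P_1$, $P_2$ and $P_3$, each $c_\pi$ is a polynomial over $\F$
of degree at most $2$ in each variable, and $c$ is one of degree at most $3$ in each variable.
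Then $|W|=q^{O(r)}$, and $W$ is invariant under $A$ because each $D_i(g)$ is a shift. Since each $\pi$ is bi-affine
and $\delta=3$, every $\eta\in W$ satisfies $\eta(p,\cdot)\in C$ for all $p$. Moreover,
\begin{equation}
\label{eq:twoshifts}
\langle B_1,B_2,B_3\rangle\in W\quad
\hbox{if each $B_i$ is $P_i$ or a shift, and at least two are shifts.}
\end{equation}

For $g\in A$, define
\[
\lambda_g=\langle P_1,D_2(g),P_3\rangle+\langle P_1,P_2,D_3(g)\rangle
\qquad\hbox{and}\qquad
\rho_g=\langle D_1(g),P_2,P_3\rangle .
\]
When $p$ is fixed, $P_1$ is constant, each shift is affine in $z'$, and $P_2$ and $P_3$ are affine in $p'$.
Hence $\lambda_g(p,\cdot)\in C$. Similarly $\rho_g(\cdot,p')\in C$, since $P_2$ is constant when $p'$ is fixed.
Expanding $e^g=\langle P_1+D_1(g),\,P_2+D_2(g),\,P_3+D_3(g)\rangle$ and using~\eqref{eq:twoshifts}, we obtain
\[
e+e^g=\lambda_g+\rho_g+\eta_g\qquad\hbox{for some }\eta_g\in W.
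\]
By Lemma~\ref{lemma:lifts}(c), it follows that $\lambda_g+\eta_g+\rho_g^\tp$ is a correction for $g$.

Next, if $g,h\in A$, then by~\eqref{eq:twoshifts},
\[
\rho_g^{\,h}=\langle D_1(g)^h,\,P_2+D_2(h),\,P_3+D_3(h)\rangle\equiv\langle D_1(g)^h,P_2,P_3\rangle\pmod W,
\]
and the same argument applies to each summand of $\lambda_g$. Together with~\eqref{eq:cocycle}, this gives
\begin{equation}
\label{eq:modW}
\lambda_{gh}\equiv\lambda_h+\lambda_g^{\,h}
\qquad\hbox{and}\qquad
\rho_{gh}\equiv\rho_h+\rho_g^{\,h}\pmod W.
\end{equation}

\medskip
\noindent{\bf Step 4: The group $G$}

Let $M=W+W^\tp+K$. This space is invariant under $A$. As $\dim_\F\mathcal P=3R+4$, we see from~\eqref{eq:dimK}
that $\dim_{\F_2}M=O(mr+m^2)=O(mr)$. Now let
\[
G=\bigl\{\sigma(g,\theta):\ g\in A,\ \ \theta\hbox{ is a correction for }g,\ \
\theta\equiv\lambda_g+\rho_g^\tp\ ({\rm mod}\ M)\bigr\}.
\]
By Step 3, this set contains an element $\sigma(g,\theta)$ for each $g\in A$. It is closed under composition, by
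Lemma~\ref{lemma:lifts}(b) and~\eqref{eq:modW}, and so it is a subgroup of $\Aut(X(e))$. It also contains
$\sigma(1,\beta)$ for each symmetric $\beta\in K$, because $\lambda_1=\rho_1=0$. Hence $G$ is arc-transitive, by
Lemma~\ref{lemma:transitive}. Finally, $|G|\le|A||M|=2^{O(mr)}$, and $mr=O((nm)^{2/3})$.
\end{proof}

\section{Lower bounds, and the answer for groups}
\label{sec:lower}

The exponent $2/3$ in Theorem~\ref{thm:groups} cannot be reduced. As Babai and S\'os did in the vertex-transitive
case, we show this by counting the possible hosts.

\begin{theorem}
\label{thm:answer}
There are positive constants $c$ and $c'$ such that
\[
2^{\,cn^{2/3}}\le\Gamma(H)\le2^{\,c'(n\,m(H))^{2/3}},
\]
where the upper bound holds for every graph $H$ of order $n$, and the lower bound holds for almost all graphs on
$[n]$, and for almost all bipartite graphs with given parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
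Hence the maximum of $\Gamma(H)$ over all graphs of order $n$ is $2^{n^{2/3+o(1)}}$, and the maximum over the
bipartite ones is $2^{\Theta(n^{2/3})}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:groups}. For the lower bound, let $\ell$ be a positive integer, and suppose that
a group $G$ of order at most $2^\ell$ acts edge-transitively on a graph $X$ with no isolated vertices. Let $\{u,w\}$
be an edge. Every vertex lies in the orbit of $u$ or of $w$, so $X$ has order at most $2^{\ell+1}$. If these orbits
are distinct, then $X$ is determined up to isomorphism by $G$ and the stabilisers $G_u$ and $G_w$. Otherwise it is
determined by $G$, $G_u$ and an element taking $u$ to $w$.

Every subgroup of $G$ can be generated by $\ell$ elements, so $G$ has at most $2^{\ell^2}$ subgroups.
By Theorem~\ref{thm:enumeration}(a), the number of possibilities for $X$ is therefore at most
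$2^{c_0\ell^3}(2^{2\ell^2}+2^{\ell^2+\ell})\le2^{(c_0+3)\ell^3}$. Each of them is a host for at most $2^{n(\ell+1)}$
graphs on $[n]$. Now take $\ell$ to be the largest integer with $(c_0+3)\ell^3\le n^2/5$. Then at most
$2^{n^2/5+O(n^{5/3})}$ graphs on $[n]$ satisfy $\Gamma(H)\le2^\ell$, while each of the two classes in the statement
has at least $2^{\lfloor n^2/4\rfloor}$ members.
\end{proof}

The same count shows that vertex-primitive graphs, such as the Paley graphs, could not have given
Theorem~\ref{thm:graphs}.

\begin{theorem}
\label{thm:primitive}
There is a constant $c>0$ such that for almost all graphs $H$ on $[n]$, every vertex-primitive edge-transitive
host for $H$ has order at least $2^{cn}$.
\end{theorem}

\begin{proof}
Such a host is determined by its automorphism group (as a permutation group) and one edge.
By Theorem~\ref{thm:enumeration}(b), there are at most $2^{c_1\ell^2+3\ell}$ of them of order at most $2^\ell$,
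up to isomorphism. These serve for at most $2^{c_1\ell^2+3\ell+n\ell}$ graphs on $[n]$, which is
$o(2^{n(n-1)/2})$ if $\ell=\lceil cn\rceil$ and $c$ is small enough.
\end{proof}

\section{Semi-symmetric hosts}
\label{sec:semi}

A regular graph is \emph{semi-symmetric} if it is edge-transitive but not vertex-transitive. Such a graph is
bipartite, and so it can be a host only for bipartite graphs. For those, both of our upper bounds remain valid.
To see this, we use an argument of Conder and Verret~\cite{CV}: blowing up the two parts of an edge-transitive
graph by different factors can make it regular, while the parts are still distinguished by the sizes of their
classes of \emph{twins} (vertices with equal neighbourhoods).

\begin{theorem}
\label{thm:semi}
Every bipartite graph of order $n$ has a connected semi-symmetric host of order at most $2^{6\sqrt n+14}$, and a
connected semi-symmetric host with an edge-transitive group of automorphisms of order $2^{O(n^{2/3})}$.
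\end{theorem}

\begin{proof}
When $m=1$, the hosts constructed for Theorems~\ref{thm:graphs} and~\ref{thm:groups} are bipartite, with parts given
by $z=0$ and $z=1$. Let $X$ be either of them, with parts $X_0$ and $X_1$ and arc-transitive group $G$. The
part-preserving subgroup $G^+$ of $G$ is edge-transitive, and all classes of twins in $X$ have the same size $t$.

Let $Y$ be the incidence graph of $K_4$, with parts $Y_0$ (the four vertices) and $Y_1$ (the six edges). This graph
has no distinct twins, and $A_4$ is transitive on its edges. Now let $Z$ be the bipartite graph with parts
$X_0\times Y_0\times\mathbb Z_3$ and $X_1\times Y_1\times\mathbb Z_2$, in which two vertices are adjacent when their
first entries are adjacent in $X$ and their second entries are adjacent in $Y$. Then $Z$ has $12$ times as many
vertices as $X$, and is regular with $6$ times the valency of $X$. The group
$G^+\times A_4\times\mathbb Z_3\times\mathbb Z_2$ is transitive on its edges. Also $Z$ is connected, since walks of
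even length in $X$ and in $Y$ can be extended to walks of equal length with the same ends. Fixing an edge of $Y$
and the third entries gives an induced copy of $X$.

Finally, the classes of twins have size $3t$ in one part of $Z$ and $2t$ in the other, and so $Z$ is not
vertex-transitive.
\end{proof}

\section{Summary of our results}
\label{sec:summary}

Table~\ref{table:summary} gives the bounds that are now known for the worst graph $H$ of order $n$, with constant
factors omitted.

\begin{table}[ht]
\caption{Worst-case bounds for edge-transitive hosts}
\label{table:summary}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c||}
\hline\hline
Quantity & Lower bound & New upper bound & Earlier upper bound\\
\hline\hline
$\log\Gamma(H)$, $H$ bipartite & $n^{2/3}$ & $n^{2/3}$ & $n$\\
\hline
$\log\Gamma(H)$ & $n^{2/3}$ & $(n\log n)^{2/3}$ & $n$\\
\hline
$\log N(H)$, $H$ bipartite & $\log n$ & $n^{1/2}$ & $n$\\
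\hline
$\log N(H)$ & $\log n$ & $(n\log n)^{1/2}$ & $n$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For the order of the group, what remains is the factor $(\log n)^{2/3}$ in the second row. For the number of
vertices the gap is still wide. An edge-transitive host for a non-bipartite graph is vertex-transitive, so the bound
$N(H)\ge cn^2/\log^2n$ of Babai and S\'os holds for almost all $H$, but we have not been able to show that $N(H)$
can be superpolynomial in $n$.

\end{document}
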